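\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\muHP}{\mu_{\operatorname{HP},\hat a,\hat b}}

\title[Empirical measures of Hua-Pickrell diffusions]
{A short proof of the limit theorem for the empirical measures of Hua-Pickrell diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auer and Voit (2026) showed that the empirical measures of $\beta$-Hua-Pickrell diffusions
with $N$ particles converge almost surely as $N\to\infty$, that the limit solves an equation
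of Burgers type, and that in the confining case it relaxes to the limit law of the
Hua-Pickrell ensembles. We derive all of this from one algebraic identity and one contraction
inequality for Cauchy transforms. The proof uses textbook tools only. It covers all
$\beta\in[1,\infty]$ and needs no moment condition on the initial data.
\end{abstract}

\maketitle

\section{Introduction}

Hua-Pickrell diffusions were studied by Assiotis \cite{As} for $\beta=2$ and by Auer and Voit
\cite{AV} for $\beta\in[1,\infty]$. They take values in the Weyl chamber
$C_N^A:=\{x\in\R^N: x_1\le\dots\le x_N\}$, whose interior we denote by $W$. On the time scale
suited to large $N$, they solve
\begin{equation}\label{SDE}
 dX^N_{j,t}=2\sqrt{\frac{1+(X^N_{j,t})^2}{\beta N}}\,dB_{j,t}+\frac2N F_j(X^N_t)\,dt,
 \qquad
 F_j(x):=b_N-a_Nx_j+\sum_{k:\,k\ne j}\frac{1+x_jx_k}{x_j-x_k}
\end{equation}
for $j=1,\dots,N$. Here $a_N,b_N\in\R$, the $B_j$ are independent Brownian motions, and
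$1/\beta:=0$ in the frozen case $\beta=\infty$. The following is Theorem 1.1 of \cite{AV},
up to a linear change of time. We prove it in the appendix, so that our argument rests on no
result of that paper.

\begin{theorem}\label{thm-exist}
For $\beta\in[1,\infty]$ and every starting point in $C_N^A$, the system \eqref{SDE} has a
unique strong solution. Almost surely, $X_t^N\in W$ for all $t>0$.
\end{theorem}

For $a_N>0$ and $\beta<\infty$, the associated Hua-Pickrell ensemble $\rho_{N,a_N,b_N,\beta}$
is the probability measure on $C_N^A$ with density proportional to
\begin{equation}\label{ensemble}
 \prod_{j=1}^N(1+x_j^2)^{\frac\beta2(1-N-a_N)-1}e^{\beta b_N\arctan x_j}
 \prod_{j<k}(x_k-x_j)^\beta .
\end{equation}

Throughout, we assume that $a_N/N\to\hat a\in\R$ and $b_N/N\to\hat b\in\R$. Starting points are
deterministic, and the random objects for different $N$ are defined on one probability space,
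with arbitrary dependence. We are interested in the empirical measures
$$\mu_{N,t}:=\frac1N\sum_{j=1}^N\delta_{X^N_{j,t}}\qquad(t\ge0).$$
To describe their limit, let $G_\sigma(z):=\int(z-x)^{-1}\,d\sigma(x)$ be the Cauchy transform of
a finite measure $\sigma$ on $\R$. As $G_\sigma(\bar z)=\overline{G_\sigma(z)}$, it suffices to
take $z$ in the upper half-plane $\Hp$. Put
\begin{equation}\label{def-P}
\begin{split}
 P(z,g)&:=g^2+(zg-1)^2+2\hat b g-2\hat a(zg-1)\\
       &\phantom{:}=(1+z^2)g^2+2\bigl(\hat b-(\hat a+1)z\bigr)g+2\hat a+1 .
\end{split}
\end{equation}
We call a family $(\mu_t)_{t\ge0}$ of probability measures a \emph{solution} of
\begin{equation}\label{PDE}
 \partial_tG(t,z)=-\partial_z\bigl[P(z,G(t,z))\bigr]
\end{equation}
if $G(t,z):=G_{\mu_t}(z)$ is $C^1$ on $[0,\infty)\times\Hp$ and satisfies this equation. The
constant $2\hat a+1$ drops out, so \eqref{PDE} is the PDE of \cite{AV}. Finally, for $\hat a>0$
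the equilibrium Hua-Pickrell measure is
\begin{equation}\label{equilibrium}
\begin{split}
 \muHP(dx)&:=\frac{\hat a\sqrt{(x-x_-)(x_+-x)}}{\pi(1+x^2)}\,{\bf 1}_{(x_-,x_+)}(x)\,dx,\\
 x_\pm&:=\frac{\hat b(\hat a+1)\pm\sqrt{(2\hat a+1)(\hat a^2+\hat b^2)}}{\hat a^2}.
\end{split}
\end{equation}

\begin{theorem}\label{thm-main}
Let $\beta\in[1,\infty]$, and let $\mu_{N,0}$ converge weakly to a probability measure $\mu$.
\begin{enumerate}
\item[\rm(1)] There is exactly one solution $(\mu_t)_{t\ge0}$ of \eqref{PDE} with $\mu_0=\mu$.
 Almost surely, $\mu_{N,t}\to\mu_t$ weakly for all $t\ge0$. In particular, the limit does not
 depend on $\beta$.
\item[\rm(2)] If $\hat a>0$, then $\muHP$ is a stationary solution of \eqref{PDE}, and
 $\mu_t\to\muHP$ weakly as $t\to\infty$.
\item[\rm(3)] If $\hat a>0$, $\beta<\infty$, and $Y^N$ has the law $\rho_{N,a_N,b_N,\beta}$, then
 almost surely $\frac1N\sum_j\delta_{Y_j^N}\to\muHP$ weakly.
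\end{enumerate}
\end{theorem}

This contains the main limit theorem of \cite{AV}, Theorem 1.2 there. That theorem assumes that
$|\int x^n\,d\mu|\le(\gamma n)^n$ and that all moments of $\mu_{N,0}$ converge to those of $\mu$,
which implies weak convergence by Carleman's criterion. We have corrected two misprints in its
statement: $\Re z\ne0$ should read $\Im z\ne0$, and the term $\hat b(\hat a+1)$ in $x_\pm$ is
printed with the wrong sign (see Remark \ref{rem-sign}). The additional assertions on moments and
supports in Theorem 5.1 of \cite{AV} are recovered in Corollary \ref{cor-moments}. The free
convolution formula and the freezing central limit theorem of \cite{AV} are separate results,
which we do not discuss.

The only earlier proof known to us is that of \cite{AV}. It controls the unbounded martingales
attached to all empirical moments, passes to the limit in the moment recursion, and propagates
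the bound $(\gamma n)^n$ in time. It then refers to \cite{VW} for the passage to the PDE, to
\cite{JT} for the stationary solution, and to \cite{FR} for part (3). Convergence for
$t\to\infty$ takes one more induction over the moments. We replace these ingredients by two
facts.
\begin{itemize}
\item For two solutions of \eqref{PDE}, the quantity $\Im z\,|G_{\mu_t}(z)-G_{\nu_t}(z)|$ is
 monotone along suitable curves (Lemma \ref{lem-contraction}). This gives both uniqueness and
 convergence to equilibrium.
\item A single function $\Psi_N$, which is $P$ up to a uniformly small error
 (Lemma \ref{lem-identity}), governs both the diffusion and the ensemble. This gives the PDE,
 part (3), and the density \eqref{equilibrium}.
\end{itemize}
All test functions in the proof of Theorem \ref{thm-main} are bounded, and no moment or tightness
estimate for the particles is needed.

Several of the underlying ideas are old. The scheme of It\^o's formula, compactness and
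uniqueness goes back to \cite{Ch, RS, CL} for Dyson's model. It was extended to general
coefficients in \cite{MP, SYY, WY}, where uniqueness for the limit equation is not settled in
general. Characteristics are a standard tool for complex Burgers equations; for their relation
to Loewner flows and subordination see \cite{dMS, HS}. A linear advection equation is used to
compare two Dyson Brownian motions in \cite{Bo}, and Wasserstein contraction for the Dyson flow
appears in \cite{BLL}. The monotonicity in Lemma \ref{lem-contraction} is an infinitesimal form of
the Schwarz-Pick lemma. The integration by parts in Section \ref{sec-ensembles} is a loop equation
as in \cite{J, BMP}. Our contribution is the inequality \eqref{contraction}, which we have not
seen elsewhere, and the reduction of the whole theorem to the two facts above.

Section \ref{sec-PDE} treats the PDE, Section \ref{sec-ensembles} the ensembles, and Section
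\ref{sec-limits} the diffusions. Theorem \ref{thm-exist} is proved in Section \ref{appendix}.

\section{The limit equation and a contraction inequality}\label{sec-PDE}

We begin with the deterministic part of the argument. The parameters $\hat a,\hat b\in\R$ are
arbitrary.

\begin{lemma}\label{lem-contraction}
Let $(\mu_t)$ and $(\nu_t)$ be solutions of \eqref{PDE}. Then, for $t\ge0$ and $z\in\Hp$,
\begin{equation}\label{contraction}
 \Im z\,\bigl|G_{\mu_t}(z)-G_{\nu_t}(z)\bigr|
 \le\sup_{\Im w\,\ge\, e^{2\hat at}\Im z}\ \Im w\,\bigl|G_{\mu_0}(w)-G_{\nu_0}(w)\bigr| .
\end{equation}
\end{lemma}

\begin{proof}
As $P$ is quadratic in $g$, the difference $D(t,w):=G_{\mu_t}(w)-G_{\nu_t}(w)$ solves the linear
equation $\partial_tD=\partial_w(vD)$ with
\begin{align*}
 v(t,w)&:=2(\hat a+1)w-2\hat b-(1+w^2)\bigl(G_{\mu_t}(w)+G_{\nu_t}(w)\bigr)\\
       &\phantom{:}=2\hat aw-2\hat b+\int\frac{1+xw}{x-w}\,d(\mu_t+\nu_t)(x).
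\end{align*}
With $q:=(x-i)/(x-w)$, the integrand can be written in two ways:
\begin{equation}\label{kernel}
 \frac{1+xw}{x-w}=\frac{1+x^2}{x-w}-x=(w+i)q-i .
\end{equation}
By the first, its imaginary part is $|q|^2\Im w$, and its $w$-derivative has modulus $|q|^2$. Hence
\begin{equation}\label{pick}
 \kappa:=\frac{\Im v}{\Im w}=2\hat a+\int|q|^2\,d(\mu_t+\nu_t)
 \ \ge\ \max\bigl(2\hat a,\ \Re\partial_wv\bigr).
\end{equation}

Fix $t$ and $z$, and solve $w'(s)=v(t-s,w(s))$ with $w(0)=z$. The second form in \eqref{kernel},
together with $2\Re q-|q|^2\le1$ and $|w+i|\ge\max(1,|w|)$, gives
\begin{align*}
 \frac{d}{ds}\log\frac{|w+i|^2}{\Im w}
 &=4\Re\frac{\hat aw-\hat b-i}{w+i}-2\hat a+\int\bigl(2\Re q-|q|^2\bigr)\,d(\mu_{t-s}+\nu_{t-s})\\
 &\le6|\hat a|+4|\hat b|+6 .
\end{align*}
The sublevel sets of $|w+i|^2/\Im w$ are compact in $\Hp$, so $w(s)$ exists in $\Hp$ for all
$s\in[0,t]$. Along this curve,
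$$\frac d{ds}\Im w=\kappa\,\Im w,\qquad
  \frac d{ds}D(t-s,w(s))=-\partial_wv\cdot D(t-s,w(s)).$$
By \eqref{pick}, we get $\Im w(t)\ge e^{2\hat at}\Im z$, and the function
$s\mapsto\Im w(s)\,|D(t-s,w(s))|$ is nondecreasing. Comparing $s=0$ with $s=t$ proves the claim.
\end{proof}

\begin{corollary}\label{cor-unique}
A solution of \eqref{PDE} is determined by its initial value. If $\hat a>0$, then any two solutions
satisfy $G_{\mu_t}(z)-G_{\nu_t}(z)\to0$ as $t\to\infty$, for all $z\in\Hp$.
\end{corollary}

\begin{proof}
The right side of \eqref{contraction} vanishes if $\mu_0=\nu_0$. In general, as
$\Im w\,|\frac1{w-x}-\frac1{w-y}|\le\min(2,|x-y|/\Im w)$, it is at most
$$\iint\min\Bigl(2,\ e^{-2\hat at}\frac{|x-y|}{\Im z}\Bigr)\,d\mu_0(x)\,d\nu_0(y).$$
For $\hat a>0$ this tends to $0$ by dominated convergence.
\end{proof}

\section{Hua-Pickrell ensembles and the stationary solution}\label{sec-ensembles}

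In this section we relate $P$ to finite configurations and deduce Theorem \ref{thm-main}(3).

Fix a countable dense set $Z\subset\Hp$. Here and in Section \ref{sec-limits}, $C$ denotes constants
that are locally bounded in $z\in\Hp$ and independent of $N$, of time, and of the configuration. We
use the following standard facts. Every sequence of probability measures on $\R$ has a subsequence
that converges vaguely to a measure $\sigma$ with $\sigma(\R)\le1$. Along it, the Cauchy transforms
converge to $G_\sigma$. The function $G_\sigma$ determines $\sigma$, and
$\sigma(\R)=\lim_{y\to\infty}iy\,G_\sigma(iy)$. If $\sigma(\R)=1$, the convergence is weak.

For $x\in W$ and $z\in\Hp$ put $r_j:=1/(z-x_j)$ and
\begin{equation}\label{def-Psi}
 G_N(z,x):=\frac1N\sum_{j=1}^Nr_j,\qquad
 \Psi_N(z,x):=\frac2{N^2}\sum_{j=1}^N\Bigl(F_j(x)\,r_j+\frac1\beta(1+x_j^2)\,r_j^2\Bigr).
\end{equation}
As $x_jr_j=zr_j-1$ and $|r_j|\le1/\Im z$, we have
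\begin{equation}\label{bound}
 (1+x_j^2)r_j^2=r_j^2+(zr_j-1)^2,\qquad\text{and thus}\qquad(1+x_j^2)|r_j|^2\le C .
\end{equation}

\begin{lemma}\label{lem-identity}
Let $P_N$ be the polynomial \eqref{def-P} with $a_N/N,\,b_N/N$ in place of $\hat a,\hat b$. Then
\begin{equation}\label{identity}
 \Psi_N=P_N(z,G_N)+\frac{2/\beta-1}{N^2}\sum_{j=1}^N\bigl(r_j^2+(zr_j-1)^2\bigr).
\end{equation}
In particular, $\Psi_N-P(z,G_N)$ and its $z$-derivative tend to $0$ as $N\to\infty$, uniformly in $x$
and locally uniformly in $z$.
\end{lemma}

\begin{proof}
The affine part of $F_j$ contributes $2\frac{b_N}NG_N-2\frac{a_N}N(zG_N-1)$ to $\Psi_N$. For the
interaction we symmetrize and use $r_j-r_k=(x_j-x_k)r_jr_k$:
$$2\sum_{j\ne k}\frac{1+x_jx_k}{x_j-x_k}\,r_j=\sum_{j\ne k}(1+x_jx_k)r_jr_k
 =N^2\bigl(G_N^2+(zG_N-1)^2\bigr)-\sum_j(1+x_j^2)r_j^2 .$$
This proves \eqref{identity}. The last assertion follows from $|G_N|\le1/\Im z$, \eqref{bound}, and
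Cauchy's estimate.
\end{proof}

\begin{proposition}\label{prop-ensemble}
Let $\hat a>0$. Then $\muHP$ is a probability measure whose Cauchy transform $G$ satisfies
$P(z,G(z))=0$ on $\Hp$, and Theorem \ref{thm-main}(3) holds.
\end{proposition}

\begin{proof}
The first assertion does not involve $\beta$, so let $\beta<\infty$. Take $N$ so large that $a_N>0$.
The substitution $x_j=\tan\theta_j$ turns \eqref{ensemble} into the probability density
$$p(\theta)=\text{const}\cdot\prod_j(\cos\theta_j)^{\beta a_N}e^{\beta b_N\theta_j}
   \prod_{j<k}\bigl(\sin(\theta_k-\theta_j)\bigr)^\beta$$
on the simplex $-\pi/2<\theta_1<\dots<\theta_N<\pi/2$. It vanishes continuously on the boundary and
has an integrable gradient. As $\cot(\theta_j-\theta_k)=(1+x_jx_k)/(x_j-x_k)$, we have
$\partial_{\theta_j}p=\beta F_j\,p$. Also $\partial_{\theta_j}r_j=(1+x_j^2)r_j^2$. So
\eqref{def-Psi} says that
$$\Psi_N\,p=\frac2{\beta N^2}\sum_j\partial_{\theta_j}(r_j\,p),$$
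while \eqref{identity} and \eqref{bound} give $|\Psi_N|\le C$ and
$|\partial_{\theta_j}\Psi_N|\le C/N$. We multiply by $\overline{\Psi_N}$ and integrate by parts:
$$E\,|\Psi_N(z,Y^N)|^2=-\frac2{\beta N^2}\sum_j\int r_j\,
   \overline{\partial_{\theta_j}\Psi_N}\;p\,d\theta\le\frac C{N^2}.$$
This is summable in $N$. Hence, almost surely, $\Psi_N(z,Y^N)\to0$ for all $z\in Z$.

Fix such an outcome, and let $\sigma$ be a vague limit point of the empirical measures of the $Y^N$.
By Lemma \ref{lem-identity}, $P(z,G_\sigma(z))=0$ on $Z$, and hence on $\Hp$. Completing the square
gives
$$\bigl((1+z^2)G_\sigma-(\hat a+1)z+\hat b\bigr)^2
  =\bigl((\hat a+1)z-\hat b\bigr)^2-(2\hat a+1)(1+z^2)=\hat a^2(z-x_-)(z-x_+).$$
The right side has no zero in $\Hp$. Therefore, with principal square roots and one fixed sign
$\epsilon=\pm1$,
$$(1+z^2)G_\sigma(z)=(\hat a+1)z-\hat b+\epsilon\,\hat a\sqrt{z-x_-}\sqrt{z-x_+}\qquad(z\in\Hp).$$
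Letting $z=iy\to\infty$, we find $\sigma(\R)=\hat a+1+\epsilon\hat a$. As $\sigma(\R)\le1$, this
forces $\epsilon=-1$ and $\sigma(\R)=1$. The formula also shows that $G_\sigma$ extends continuously
to $\R$, where $-\frac1\pi\Im G_\sigma$ is the density in \eqref{equilibrium}. By Stieltjes
inversion, $\sigma=\muHP$. Since limit points exist and $\sigma$ was arbitrary, all claims follow.
\end{proof}

\begin{remark}
For $\beta=\infty$, the role of the ensemble is played by a point $Y^N\in W$ with $F(Y^N)=0$. Then
$\Psi_N(z,Y^N)=0$, and the second half of the proof applies unchanged. So Theorem
\ref{thm-main}(3) also holds in the frozen case.
\end{remark}

\section{Convergence of the empirical measures of the diffusions}\label{sec-limits}

We now combine the two preceding sections.

\begin{proof}[Proof of Theorem \ref{thm-main}(1) and (2)]
\emph{Step 1: an approximate PDE.} Let $g_N(t,z):=G_N(z,X_t^N)$ be the Cauchy transform of
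$\mu_{N,t}$. Since $\partial_{x_j}r_j=r_j^2=-\partial_zr_j$, It\^o's formula reads
$$dg_N(t,z)=-\partial_z\Psi_N(z,X_t^N)\,dt+dM_N(t,z),\qquad
  M_N(t,z):=\frac2{\sqrt{\beta N^3}}\sum_j\int_0^t\sqrt{1+(X^N_{j,s})^2}\;r_j^2\,dB_{j,s}.$$
The integrands in $M_N$ are bounded, by \eqref{bound}. Doob's inequality thus gives
$E\sup_{t\le T}|M_N(t,z)|^2\le CT/N^2$, which is summable in $N$. With Lemma \ref{lem-identity} and
$\mu_{N,0}\to\mu$, we obtain
\begin{equation}\label{approx}
 g_N(t,z)=G_\mu(z)-\int_0^t\partial_z\bigl[P(z,g_N(s,z))\bigr]\,ds+\varepsilon_N(t,z),
\end{equation}
where almost surely, for all $z\in Z$, $\varepsilon_N(t,z)\to0$ locally uniformly in $t$. We fix
such an outcome. The rest of the proof is deterministic.

\emph{Step 2: limit points.} We have $|g_N|\le(\Im z)^{-1}$ and $|\partial_zg_N|\le(\Im z)^{-2}$, so
the integrand in \eqref{approx} is bounded by $C$. By the Arzel\`a-Ascoli theorem and a diagonal
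argument, every subsequence has a further subsequence along which $g_N(\cdot,z)$ converges locally
uniformly for all $z\in Z$. By the bound on $\partial_zg_N$, the $g_N$ then converge locally
uniformly on $[0,\infty)\times\Hp$ to some $G$. By Cauchy's formula, their $z$-derivatives converge
in the same sense. Hence
\begin{equation}\label{integrated}
 G(t,z)=G_\mu(z)-\int_0^t\partial_z\bigl[P(z,G(s,z))\bigr]\,ds
\end{equation}
for $z\in Z$, and by continuity for $z\in\Hp$. Thus $G$ is $C^1$ and satisfies \eqref{PDE}.
Moreover, $G(t,\cdot)=G_{\mu_t}$, where $\mu_t$ is the vague limit of $\mu_{N,t}$ along our
subsequence.

\emph{Step 3: no mass is lost.} Let $z=iy$ with $1\le y\to\infty$. The quantities $zG(s,z)$ and
$-z^2\partial_zG(s,z)$ have modulus at most $1$, and both tend to $\mu_s(\R)$. Therefore
$$z\,\partial_z\bigl[P(z,G)\bigr]
  =2(G+\hat b)\,z\,\partial_zG+2(zG-1-\hat a)\bigl(zG+z^2\partial_zG\bigr)$$
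tends to $0$ and is bounded uniformly in $s$ and $y$. Multiplying \eqref{integrated} by $z$, we get
$\mu_t(\R)=\mu(\R)=1$ by dominated convergence.

\emph{Step 4: conclusion.} Every limit point $(\mu_t)$ is thus a solution of \eqref{PDE} with
$\mu_0=\mu$. By Corollary \ref{cor-unique}, it depends neither on the subsequence nor on the
outcome. This proves (1). If $\hat a>0$, then the constant family $\nu_t:=\muHP$ is a solution by
Proposition \ref{prop-ensemble}, and Corollary \ref{cor-unique} yields (2).
\end{proof}

The proof of Theorem \ref{thm-main} is now complete. We add the two further assertions of Theorem
5.1 in \cite{AV}. The recursion is obtained as there, but only the frozen case is needed.

\begin{corollary}\label{cor-moments}
If $\mu$ has moments of all orders, then so has $\mu_t$, and $m_n(t):=\int x^n\,d\mu_t$ satisfies
\begin{equation}\label{moments}
 m_n'=-2n\hat a\,m_n+nQ_n,\qquad
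 Q_n:=2\hat b\,m_{n-1}+\sum_{k=0}^{n-2}\bigl(m_km_{n-2-k}+m_{k+1}m_{n-1-k}\bigr)\qquad(n\ge1).
\end{equation}
If $\mu$ has compact support, then $\bigcup_{t\le T}\operatorname{supp}\mu_t$ is bounded for every $T$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-main}(1), we may take $\beta=\infty$ and starting points for which
$\mu_{N,0}\to\mu$ both weakly and in moments, for instance a typical ordered i.i.d.\ sample from
$\mu$. Symmetrizing as in Lemma \ref{lem-identity}, we find for $S_n:=\int x^n\,d\mu_{N,t}$ that
$$\frac{S_n'}n=\frac{2b_N}NS_{n-1}-\frac{2a_N}NS_n
 +\sum_{k=0}^{n-2}\bigl(S_kS_{n-2-k}+S_{k+1}S_{n-1-k}\bigr)-\frac{n-1}N(S_{n-2}+S_n),$$
where $S_{-1}:=0$. Given the lower moments, this equation is linear in $S_n$. By induction, the
$S_n$ converge locally uniformly to the solution of \eqref{moments}. The resulting bounds on the
even moments give uniform integrability, so the limits are the moments of $\mu_t$.

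Next, $\sum_{k=0}^n(k+1)^{-2}(n-k+1)^{-2}=O((n+1)^{-2})$. So there is $K=K(\hat b)$ with the
following property: if $R\ge1$ and $|m_k|\le R^k/(k+1)^2$ for all $k<n$, then
$|Q_n|\le KR^n/(n+1)^2$. Let $\operatorname{supp}\mu\subset[-R_0,R_0]$ with $R_0\ge1$, and put
$R(t):=4R_0e^{(K+2|\hat a|)t}$. The bound $|m_n(t)|\le R(t)^n/(n+1)^2$ holds for $t=0$. It follows
for all $t$ from \eqref{moments}, Gronwall's lemma, and induction on $n$. Hence
$\operatorname{supp}\mu_t\subset[-R(t),R(t)]$.
\end{proof}

\begin{remark}\label{rem-sign}
By \eqref{moments} with $n=1$, the stationary measure has mean $\hat b/\hat a$. With
$-\hat b(\hat a+1)$ in the formula for $x_\pm$, as printed in \cite{AV}, both endpoints would be
negative for $\hat b>\sqrt{2\hat a+1}$. So the sign has to be the one in \eqref{equilibrium}.
\end{remark}

\section{Appendix: Well-posedness of the particle system}\label{appendix}

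Here we prove Theorem \ref{thm-exist}. The proof in \cite{AV} adapts the general theory of \cite{GM}.
We instead carry over two devices from Dyson's model: a logarithmic Lyapunov function \cite{RS} and
the monotonicity of the drift \cite{CL}.

Fix $N$, write $a,b,X$ for $a_N,b_N,X^N$, and let constants now depend on $N$. As usual, a solution
is a continuous adapted process in $C_N^A$ which lies in $W$ for almost all $t$, has locally
integrable drift, and satisfies \eqref{SDE} in integrated form. The generator is
$L=\frac2N\sum_j\bigl(\frac1\beta(1+x_j^2)\partial_j^2+F_j\partial_j\bigr)$.

\begin{proof}[Proof of Theorem \ref{thm-exist}]
\emph{Step 1: start in $W$.} From
$\langle x,F(x)\rangle=b\sum_jx_j-a|x|^2+\sum_{j<k}(1+x_jx_k)$ we get
\begin{equation}\label{second}
 L|x|^2\le C(1+|x|^2).
\end{equation}
Let $\Delta:=\prod_{j<k}(x_k-x_j)$ and $h_j:=\partial_j\log\Delta$. Then
$$F_j=b-(a+N-1)x_j+(1+x_j^2)h_j,\qquad\sum_jh_j=0,\qquad\sum_jx_jh_j=\binom N2 .$$
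The polynomial $\sum_j(1+x_j^2)\partial_j^2\Delta$ is antisymmetric of degree at most $\deg\Delta$,
so it is a constant multiple of $\Delta$. As
$\partial_j^2\log\Delta=\partial_j^2\Delta/\Delta-h_j^2$ and $\beta\ge1$, it follows that
$$L\log\Delta=\frac2N\Bigl(1-\frac1\beta\Bigr)\sum_j(1+x_j^2)h_j^2+\text{const}\ \ge\ -C .$$
For large $c$, the function $V:=|x|^2-\log\Delta+c$ therefore satisfies $V\ge1+|x|^2/2$ and
$LV\le CV$. Its sublevel sets are compact in $W$. The coefficients of \eqref{SDE} are smooth on $W$,
so there is a local strong solution. Stopped on reaching $\{V\ge R\}$, the process $e^{-Ct}V(X_t)$ is
a supermartingale, so this set is reached before time $T$ with probability at most $e^{CT}V(X_0)/R$.
Hence the solution stays in $W$ for all time.

\emph{Step 2: stability and uniqueness.} For $x\in W$ and $u\in\R^N$, the Jacobian $F'$ satisfies
\begin{align*}
 \langle u,F'(x)u\rangle+a|u|^2
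 &=\sum_{j<k}(u_j-u_k)\,\frac{(1+x_j^2)u_k-(1+x_k^2)u_j}{(x_j-x_k)^2}\\
 &=\sum_{j<k}\Bigl(u_ju_k-\frac{(u_j-u_k)^2+(x_ku_j-x_ju_k)^2}{(x_j-x_k)^2}\Bigr)\le N|u|^2 .
\end{align*}
Since $W$ is convex, $\langle x-y,F(x)-F(y)\rangle\le C|x-y|^2$ on $W$. The diffusion coefficients
are globally Lipschitz. Apply It\^o's formula to $|X_t-Y_t|^2$, where $X,Y$ are two solutions on
$[s,T]$ driven by the same Brownian motion. After localization, the Burkholder-Davis-Gundy
inequality and Gronwall's lemma give
\begin{equation}\label{stable}
 E\sup_{s\le t\le T}|X_t-Y_t|^2\le C_T\,E|X_s-Y_s|^2 .
\end{equation}
In particular, pathwise uniqueness holds for all starting points in $C_N^A$.

\emph{Step 3: start on the boundary.} Let $x\in C_N^A$, and let $X^{(n)}$ be the solutions started at
points $x^{(n)}\in W$ with $x^{(n)}\to x$. By \eqref{stable}, they converge in
$L^2(\Omega;C([0,T],\R^N))$, for every $T$, to a continuous adapted process $X$ in $C_N^A$ with
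$X_0=x$. Put $U(y):=\sum_{j<k}(y_k-y_j)^{-1}$, with $U=\infty$ on $\partial W$. On $W$,
$$\sum_jjF_j(y)=\sum_jj(b-ay_j)+\sum_{j<k}(k-j)\Bigl(\frac{1+y_j^2}{y_k-y_j}+y_j\Bigr)
  \ge U(y)-C(1+|y|).$$
By \eqref{second}, $E|X_t^{(n)}|^2$ is bounded in $n$ and $t\le T$. Taking expectations in the
equation for $\sum_jjX^{(n)}_{j,T}$ thus gives $\sup_nE\int_0^TU(X_t^{(n)})\,dt<\infty$. By Fatou's
lemma, $E\int_0^TU(X_t)\,dt<\infty$.

Consequently, $F(X_t)$ is almost surely locally integrable on $[0,\infty)$, and there are arbitrarily
small $s>0$ such that $X_s\in W$ almost surely. For such $s$, let $Y$ be the solution from Step 1
started in $X_s$ at time $s$. Applying \eqref{stable} to $X^{(n)}$ and $Y$ and letting $n\to\infty$,
we get $X=Y$ on $[s,\infty)$. So $X$ stays in $W$ and solves \eqref{SDE} from time $s$ on. Letting
$s\to0$ finishes the proof.
\end{proof}

\begin{thebibliography}{BMP}

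\bibitem[As]{As} T. Assiotis, Hua-Pickrell diffusions and Feller processes on the boundary of the
graph of spectra. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 56 (2020), 1251--1283.

\bibitem[AV]{AV} M. Auer, M. Voit, Hua-Pickrell diffusions and differential equations related with
pseudo-Jacobi polynomials. arXiv:2602.14719.

\bibitem[BLL]{BLL} C. Bertucci, J.-M. Lasry, P.-L. Lions, A spectral dominance approach to large
random matrices: part II. arXiv:2402.16376.

\bibitem[Bo]{Bo} P. Bourgade, Extreme gaps between eigenvalues of Wigner matrices.
\emph{J. Eur. Math. Soc.} 24 (2022), 2823--2873.

\bibitem[BMP]{BMP} P. Bourgade, K. Mody, M. Pain, Optimal local law and central limit theorem for
$\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022), 1017--1079.

\bibitem[CL]{CL} E. C\'epa, D. L\'epingle, Diffusing particles with electrostatic repulsion.
\emph{Probab. Theory Related Fields} 107 (1997), 429--449.

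\bibitem[Ch]{Ch} T. Chan, The Wigner semi-circle law and eigenvalues of matrix-valued diffusions.
\emph{Probab. Theory Related Fields} 93 (1992), 249--272.

\bibitem[dMS]{dMS} A. del Monaco, S. Schlei{\ss}inger, Multiple SLE and the complex Burgers equation.
arXiv:1506.04679.

\bibitem[FR]{FR} P.J. Forrester, A.A. Rahman, Relations between moments for the Jacobi and Cauchy
random matrix ensembles. arXiv:2011.07856.

\bibitem[GM]{GM} P. Graczyk, J. Ma{\l}ecki, Strong solutions of non-colliding particle systems.
\emph{Electron. J. Probab.} 19 (2014), no. 119.

\bibitem[HS]{HS} I. Hotta, S. Schlei{\ss}inger, Limits of radial multiple SLE and a Burgers-Loewner
differential equation. arXiv:1904.02556.

\bibitem[J]{J} K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices.
\emph{Duke Math. J.} 91 (1998), 151--204.

\bibitem[JT]{JT} K. Jordaan, F. To\'okos, Orthogonality and asymptotics of pseudo-Jacobi polynomials
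for non-classical parameters. \emph{J. Approx. Theory} 178 (2014), 1--12.

\bibitem[MP]{MP} J. Ma{\l}ecki, J.L. P\'erez, Universality classes for general random matrix flows.
arXiv:1901.02841.

\bibitem[RS]{RS} L.C.G. Rogers, Z. Shi, Interacting Brownian particles and the Wigner law.
\emph{Probab. Theory Related Fields} 95 (1993), 555--570.

\bibitem[SYY]{SYY} J. Song, J. Yao, W. Yuan, High-dimensional limits of eigenvalue distributions for
general Wishart process. arXiv:1901.02190.

\bibitem[VW]{VW} M. Voit, J.H.C. Woerner, Limit theorems for Bessel and Dunkl processes of large
dimensions and free convolutions. \emph{Stochastic Process. Appl.} 143 (2022), 207--253.

\bibitem[WY]{WY} J. Wei, Z. Yin, Matrix approximation of free stochastic differential equations.
arXiv:2612.18397.

\end{thebibliography}

\end{document}
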